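\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]

\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\Lift}{\mathrm{Lift}}

\begin{document}

\title{The Azumaya locus and the Pfaffian divisor of a quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

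\begin{abstract}
We compute the ramification of a PI quantization over its center in terms of the Poisson bracket of its classical limit in characteristic $p$. For a regular filtered quantum algebra at a root of unity of prime order, we deduce that the Azumaya and smooth loci coincide if and only if the bracket degenerates in codimension at least two. No description of the center is assumed: it is shown to be a flat deformation of the Poisson center. The same formula gives a necessary and sufficient form of Tikaradze's criterion for almost commutative algebras.
\end{abstract}
\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field of characteristic $p>0$. Our classical limits will be $\kk$-algebras, while their quantizations may have characteristic $p$ or $0$.

Suppose that $A$ is a domain which is a finite module over its center $Z(A)$, and that $Z(A)$ is finitely generated over a field. The Azumaya locus of $A$ is the open subset of $\spec Z(A)$ over which $A$ is an Azumaya algebra. Its geometric points classify the irreducible representations of the largest dimension, which is the PI-degree of $A$. We call $A$ \emph{regular} if it has finite global dimension and is a Cohen--Macaulay $Z(A)$-module. This includes the Auslander-regular Cohen--Macaulay algebras considered in \cite{BG}. In this case the Azumaya locus lies in the smooth locus of the center. Brown and Goodearl \cite{BG} proved that the two loci are equal when $A$ is Azumaya in codimension one. They checked this for enveloping algebras of reductive Lie algebras in very good characteristic, and for quantized enveloping algebras and function algebras at roots of unity.

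Tikaradze \cite{T} asked for a general reason behind these examples, and found one in positive characteristic. It suffices that $\spec\Gr A$ be symplectic away from codimension two and that $\Gr Z(A)=(\Gr A)^p$. There is also a version for families of such varieties. This criterion gives only one implication, it presupposes a description of the center, and it does not reach the quantum examples.

We answer the question by a formula which holds in equal and in mixed characteristic. Suppose that the Poisson bracket of the classical limit has generic rank $2d$, and let $\Pf$ be the divisor cut out by its Pfaffians of size $2d$. The PI-degree is always at least $p^d$. When it equals $p^d$, we determine the leading term of the reduced trace, and obtain an equality of effective divisors on the classical limit:
\[
\Ram+\Lift=(p-1)\,\Pf .
\]
Here $\Ram$ is the specialization of the different, and it vanishes exactly when the algebra is Azumaya in codimension one. The divisor $\Lift$ measures the failure of Poisson central elements to lift to the center.

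At a primitive $p$-th root of unity, the PI-degree is automatically $p^d$ and every Poisson central element lifts. This gives our main application, Theorem \ref{quantum}: \emph{for a regular filtered PI quantum algebra at a root of unity of prime order, the Azumaya and smooth loci coincide if and only if $\Pf=0$.} We use no presentation of the algebra, no torus action or Hopf structure, and no quantum Frobenius map. We also obtain the Hilbert series of the center and, for generically symplectic polynomial algebras, the reduction of the discriminant. For an almost commutative algebra of PI-degree $p^d$, the formula removes the hypothesis on the center from Tikaradze's criterion and shows exactly when its converse holds (Theorem \ref{modular}).

Two restrictions remain. We do not treat roots of unity of composite order. In equal characteristic, the value $p^d$ of the PI-degree is a hypothesis. For restricted Lie algebras this hypothesis is the first Kac--Weisfeiler conjecture, which we do not prove here.

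The closest earlier work is the following. The proof in \cite{T} rests on results of Bezrukavnikov and Kaledin \cite{BK} on the symplectic case. For enveloping algebras, the lower bound $p^d$ and the deformation argument by which codimension two implies the coincidence of the loci are in Premet--Skryabin \cite{PS}. When $p>\dim\mf g$, both implications follow from Shi's classification of simple modules \cite[Theorem D]{Sh}. Ma and Premet \cite{MP} have described the center and the Azumaya locus for the Witt algebra $W(2)$. At roots of unity, the usual tool is the Poisson structure on the center itself \cite{DP,BGo}, which requires knowing the center first. With it, Nguyen, Trampel and Yakimov \cite{NTY} expressed discriminants as products of Poisson primes. The relation between discriminants and Azumaya loci is treated in \cite{BY}. The passage from a $p$-th root of unity to characteristic $p$ goes back to Lusztig \cite{L}, and Kumar and Littelmann \cite{KL} used it to construct Frobenius splittings of flag varieties. Here such a splitting arises from the reduced trace.

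\section{General results}

Both kinds of quantization will be treated in the following setting.

\begin{defin}
A \emph{graded quantization} is a ring $R=\bigoplus_{n\ge0}R_n$ with a homogeneous central non-zero-divisor $h$ such that $S=R/hR$ is a commutative normal domain, finitely generated over $S_0=\kk$. We require that $R_0$ be central, that each $R_n$ be a finite $R_0$-module, and that one of the following hold:
\begin{enumerate}
\item[(a)] $R_0=\kk$ and $\deg h=1$;
\item[(b)] $R_0$ is a complete discrete valuation ring with uniformizer $h$.
\end{enumerate}
\end{defin}

In both cases Nakayama's lemma holds: if a graded module $M$ is bounded below, has finite components over $R_0$, and satisfies $M=hM$, then $M=0$. In particular $R$ is a finitely generated $R_0$-algebra. Since $\bigcap h^nR=0$ and $S$ is a domain, $R$ is a domain and the $h$-adic order $v$ is a valuation on it. A bar will denote reduction modulo $h$.

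Fix $m\ge1$ with $[R,R]\subset h^mR$. Then $\{\bar a,\bar b\}=\overline{h^{-m}[a,b]}$ is a Poisson bracket on $S$ and on its fraction field $K$. Let $C\subset S$ be the Poisson center. Let $2d$ be the generic rank of the bracket, that is, the dimension of the $K$-span of the derivations $\{f,\cdot\}$.

For $x=(x_1,\dots,x_{2d})\in K^{2d}$, let $P_x$ be the Pfaffian of the matrix $(\{x_i,x_j\})$. The elements $P_x$ with $x\in S^{2d}$ generate a nonzero ideal of $S$. Its zero set is the \emph{degeneracy locus}, and its divisorial part, taken with multiplicities, is the \emph{Pfaffian divisor} $\Pf$. Thus $\Pf=0$ if and only if the degeneracy locus has codimension at least two.

For the rest of this section we assume that $R$ satisfies a polynomial identity. We write $Z$ for its center, $D$ for its division ring of fractions, $N$ for its PI-degree, and $\Trd$ for the reduced trace of $D$. Note that $\bar Z=Z/hZ$ is a subring of $C$. The first lemma is a version of the standard fact that a deformation of a normal domain is a maximal order (compare \cite{DP} and \cite[\S5.1]{MR}).

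\begin{lemma}\label{finite}
The ring $Z$ is a normal domain, finitely generated over $R_0$, and $R$ is a finite $Z$-module. In particular $\Trd(R)\subset Z$.
\end{lemma}

\begin{proof}
By Posner's theorem $D$ is a central localization of $R$. Extend $v$ to $D$ and let $\Lambda$ be its valuation ring. Then $\Lambda$ is the localization of $R$ at $Z\setminus hZ$, and $\Lambda\cap R[h^{-1}]=R$. The division ring $\Lambda/h\Lambda$ is a localization of $S$, so it equals $K$.

The group $R_0^\times$ acts on $R$ and on $D$ through the grading. As $\kk$ is infinite, every stable $R_0$-submodule of $R$ is graded. Let $R\subset R'\subset D$ be a stable subring such that $R'c\subset R$ for some $0\ne c\in R$. We claim that $R'=R$.

We may take $c$ homogeneous. For $y\in R'$ all $y^nc$ lie in $R$, so $v(y)\ge0$. Hence $R'$ is contained in the stable ring $R''=R'[h^{-1}]\cap\Lambda$. We have $R''c_0\subset R$, where $c_0=h^{-v(c)}c$. For $y\in R''$ it follows that $\bar y^n\bar c_0\in S$ for all $n$, so $\bar y\in S$ by normality. Therefore $R''=R+hR''$. Nakayama's lemma applied to $R''c_0/Rc_0$ proves the claim.

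The trace ring of $R$ has a nonzero ideal in common with $R$, and it is a finite module over a finitely generated central $R_0$-algebra \cite[\S13.9]{MR}. By the claim it equals $R$, which gives the finiteness statements. The normalization $Z'$ of $Z$ is finite over $Z$, so the claim also applies to $RZ'$. Thus $Z'=Z$.
\end{proof}

We will use a standard identity. Let $e_i$ be a basis of a central simple algebra $B$ of degree $N$, and let $\mu:B\otimes B^{op}\to\End(B)$ be given by $\mu(a\otimes b)(y)=ayb$. With respect to the bases $e_i\otimes e_j$ and $e_i\otimes e_j^*$,
\begin{equation}\label{detmu}
\det\mu=\pm\det\big(\Trd(e_ie_j)\big)^{N^2}.
\end{equation}
Indeed, a change of basis $g$ multiplies both sides by $(\det g)^{2N^2}$. After extending scalars we may therefore use matrix units, for which both matrices are permutation matrices. In particular, an order which is free over its center is Azumaya if and only if its trace form is perfect.

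Let $F\subset K$ be the fraction field of $\bar Z$. A tuple $x\in K^{2d}$ is a $p$-basis of $K$ over $F$ if $K^p\subset F$ and the monomials $x^a$, $0\le a_i\le p-1$, form an $F$-basis of $K$. In this case we write $\lambda_x(f)\in F$ for the coefficient of $(x_1\cdots x_{2d})^{p-1}$ in $f\in K$. The matrix $(\lambda_x(x^ax^b))_{a,b}$ is a permutation matrix.

Let $\nu$ be the largest integer with $\Trd(R)\subset h^\nu Z$. Put $T=h^{-\nu}\Trd$, and let $\tau:S\to\bar Z$ be the reduction of $T$. All our results follow from a computation of $\tau$.

\begin{theorem}\label{trace}
We have $N=p^e$ for an integer $e\ge d$, and
\[
\nu\ge me(p-1),
\]
with equality if and only if $e=d$. Suppose that $e=d$. Then $K^p\subset F$, the ring $C$ is the normalization of $\bar Z$, and for every $p$-basis $x$ of $K$ over $F$ there is $c\in\mathbb F_p^\times$ such that
\begin{equation}\label{cartier}
\tau(f)=c\,\lambda_x(P_x^{\,p-1}f)\qquad\text{for all }f\in S.
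\end{equation}
\end{theorem}

\begin{proof}
The localization $V$ of $Z$ at the prime ideal $hZ$ is a discrete valuation ring with residue field $F$. The ring $\Lambda=R\otimes_ZV$ is a free $V$-module of rank $N^2$, and $\Lambda/h\Lambda=K$. So $[K:F]=N^2$, and $\tau$ extends to a nonzero $F$-linear map $K\to F$.

Let $y\in\Lambda$, and let $\alpha_1,\dots,\alpha_N$ be the roots of its reduced characteristic polynomial, taken in a valued extension of the fraction field of $V$. The eigenvalues of $\ad y$ are the differences $\alpha_i-\alpha_j$. They have positive valuation, because $\ad y$ maps $\Lambda$ into $h\Lambda$. Hence $\bar y$ satisfies a polynomial over $F$ with a single root. So $K/F$ is purely inseparable, and $N=p^e$ for some $e$.

Choose $x_1,\dots,x_{2e}\in K$ such that each $x_i$ has degree $p$ over the field $F(x_1,\dots,x_{i-1})$, and lift them to $y_i\in\Lambda$. Below, $a$ and $b$ run over $\{0,\dots,p-1\}^{2e}$. The ordered monomials $y^a$ form a $V$-basis of $\Lambda$. Hamiltonian derivations are $F$-linear and $\dim_K\Der_FK\le2e$, so $d\le e$.

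We compute the determinant of $\mu:\Lambda\otimes_V\Lambda^{op}\to\End_V(\Lambda)$, in the bases determined by the $y^a$, in two ways. Since $K$ is a field, the form $\tau(fg)$ is nondegenerate. Thus $\Delta=\det(\tau(x^ax^b))$ is nonzero, and \eqref{detmu} gives
\begin{equation}\label{first}
v(\det\mu)=\nu N^4,\qquad \overline{h^{-\nu N^4}\det\mu}=\pm\Delta^{N^2}.
\end{equation}

For the second computation, put $\delta_i=y_i\otimes1-1\otimes y_i$. Modulo $h$, the monomials $\delta^a$ are obtained from the left $K$-basis $1\otimes x^a$ of $K\otimes_FK$ by a triangular matrix with diagonal entries $\pm1$. So the elements $(y^b\otimes1)\delta^a$ form a $V$-basis, and the determinant of this change of basis is $\pm1$ modulo $h$.

We have $\mu(\delta_i)=\ad y_i$. Therefore $\mu((y^b\otimes1)\delta^a)$ is divisible by $h^{m|a|}$, and the quotient reduces to $x^bH^a$, where $H_i=\{x_i,\cdot\}$. The sum of $|a|$ over all pairs $(a,b)$ is $e(p-1)N^4$. The left $K$-space $\End_F(K)$ has a basis consisting of the coordinate functionals $(x^b)^*$, and in this basis the family $H^a$ has determinant
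\[
W=\det\big(H^a(x^b)\big)_{a,b}\in K.
\]
The determinant over $F$ of the family $x^bH^a$ is the norm of $W$, which is $W^{N^2}$. Hence $\det\mu$ is divisible by $h^{me(p-1)N^4}$, and
\begin{equation}\label{second}
\overline{h^{-me(p-1)N^4}\det\mu}=\pm W^{N^2}.
\end{equation}
Comparing \eqref{first} and \eqref{second}, we get $\nu\ge me(p-1)$, with equality if and only if $W\neq0$. In the case of equality we also get $\Delta=\pm W$, since $N^2$ is a power of $p$. If $W\ne0$, then $H_1,\dots,H_{2e}$ are linearly independent over $K$, so $e=d$.

Conversely, suppose that $e=d$. Then $\Der_FK$ has dimension $2e$ and is spanned by Hamiltonian derivations. It follows that $[K:FK^p]=p^{2e}$, so $K^p\subset F$ and $F$ is the Poisson center of $K$. Thus $C=S\cap F$, which is the normalization of $\bar Z$. The tuple $x$ is now a $p$-basis, and any $p$-basis could have been chosen. Let $\partial_i$ be the corresponding partial derivatives. Then $H_i=\sum_j\pi_{ij}\partial_j$, where the matrix $\pi=(\{x_i,x_j\})$ is invertible.

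Filter $\End_F(K)=\bigoplus K\partial^a$ by $|a|$. The associated graded ring is
\[
K[\xi_1,\dots,\xi_{2d}]/(\xi_1^p,\dots,\xi_{2d}^p).
\]
The matrix expressing the $H^a$ through the $\partial^a$ is therefore block triangular, and its determinant is that of the linear substitution $\pi$ acting on this ring. As a function of the substitution, this determinant is a character of $GL_{2d}$ of degree $\sum_a|a|=d(p-1)N^2$. So it equals $(\det\pi)^{(p-1)N^2/2}=P_x^{(p-1)N^2}$. The matrix $(\partial^a(x^b))$ is triangular with diagonal entries $a!$. Thus
\[
W\in\mathbb F_p^\times\cdot P_x^{(p-1)N^2}.
\]
In particular $W\ne0$, so $\nu=md(p-1)$ and $\Delta=\pm W$.

Finally, there is a unique $u\in K$ with $\tau(f)=\lambda_x(uf)$ for all $f$. Up to sign $\Delta$ is the norm of $u$, which is $u^{N^2}$. Extracting $N^2$-th roots gives \eqref{cartier}.
\end{proof}

Suppose now that $N=p^d$. Put $R^\vee=\Hom_Z(R,Z)$, and let
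\[
M=R^\vee/RT
\]
be the cokernel of the trace pairing $R\to R^\vee$, $r\mapsto T(r\,\cdot)$. It is a finite graded torsion $Z$-module. After inverting $h$, it is the quotient of the inverse different by the order.

Reduction modulo $h$ embeds $R^\vee/hR^\vee$ in $\Hom_{\bar Z}(S,\bar Z)$. As $\bar Z$ and $C$ have the same fraction field, we get inclusions of torsion-free $S$-modules of rank one:
\begin{equation}\label{chain}
S\tau\ \subset\ R^\vee/hR^\vee\ \subset\ \Hom_C(S,C).
\end{equation}
The first quotient is $M/hM$. Let $\Ram$ and $\Lift$ be the effective divisors on $\spec S$ whose coefficients at a prime of height one are the lengths, at that prime, of the first and the second quotient. A prime $\mf p\subset Z$ of height one with $h\notin\mf p$ will be called \emph{ramified} if $R_{\mf p}$ is not Azumaya.

\begin{theorem}\label{ramification}
If $N=p^d$, then
\[
\Ram+\Lift=(p-1)\,\Pf .
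\]
Moreover:
\begin{enumerate}
\item The image in $\spec Z$ of the support of $\Ram$ is the union of the zero sets of $\mf p+hZ$ over all ramified primes $\mf p$, and each of these sets is nonempty. In particular $\Ram=0$ if and only if $R[h^{-1}]$ is Azumaya in codimension one.
\item We have $\Lift=0$ if and only if $\bar Z$ and $C$ agree at all primes of $\bar Z$ of height one.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mf q\subset S$ be a prime of height one, and put $\mf n=\mf q\cap C$. Since $S^p\subset C$, the extension $C_{\mf n}\subset S_{\mf q}$ is a finite extension of discrete valuation rings of degree $p^{2d}$. Its ramification index is $1$ or $p$, and its residue extension is purely inseparable of exponent at most one. Lift a $p$-basis of the residue extension, and add a uniformizer of $S_{\mf q}$ if the index is $p$. This gives $x\in S_{\mf q}^{2d}$ such that the monomials $x^a$ form a $C_{\mf n}$-basis of $S_{\mf q}$.

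The form $\lambda_x(fg)$ is perfect over $C_{\mf n}$, so $\lambda_x$ generates $\Hom_C(S,C)_{\mf q}$. The $\partial_i$ preserve $S_{\mf q}$, and $P_f=\det(\partial_jf_i)P_x$ for every $f\in S_{\mf q}^{2d}$. So $P_x$ is a local equation of $\Pf$. By \eqref{cartier}, the total quotient in \eqref{chain} is $S_{\mf q}/P_x^{p-1}S_{\mf q}$ at $\mf q$. This proves the formula.

(1) Let $\mf p\subset Z$ have height one, with $h\notin\mf p$. The module $R_{\mf p}$ is free over $Z_{\mf p}$, so by \eqref{detmu} the prime $\mf p$ is ramified if and only if $M_{\mf p}\ne0$.

Suppose that $\mf p$ is ramified. It is minimal in the support of $M$, hence graded. So $\mf p+hZ$ is a proper ideal. A minimal prime $\mf m$ over this ideal has height two, since $Z$ is a catenary domain. The primes of $S$ above $\mf m$ therefore have height one. By Nakayama's lemma $(M/hM)_{\mf m}\neq0$, so one of them occurs in $\Ram$.

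Conversely, suppose that $\mf q$ occurs in $\Ram$, and let $\mf m\subset Z$ be the prime of height two below it. Then $M_{\mf m}\ne0$. The element $h$ is a non-zero-divisor on $M$: if $h\varphi=rT$ with $\varphi\in R^\vee$, then $\bar r\tau=0$, so $r\in hR$ and $\varphi\in RT$. An associated prime $\mf p\subset\mf m$ of the torsion module $M$ is therefore nonzero and does not contain $h$. Hence it has height one, and it is ramified.

(2) Let $\mf m\subset Z$ be a prime of height two containing $h$. If $\bar Z_{\mf m}=C_{\mf m}$, then this ring is a discrete valuation ring and $S_{\mf m}$ is free over it. As $h$ is a non-zero-divisor on $R$, the module $R_{\mf m}$ is free over $Z_{\mf m}$. So the second inclusion in \eqref{chain} is an equality at $\mf m$.

Conversely, suppose that it is an equality at $\mf m$. Then every $C_{\mf m}$-linear map $S_{\mf m}\to C_{\mf m}$ takes values in $\bar Z_{\mf m}$. Some such map is surjective, because $C_{\mf m}$ is a semilocal Dedekind domain and $S_{\mf m}$ is free over it. Hence $\bar Z_{\mf m}=C_{\mf m}$.
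\end{proof}

In mixed characteristic, the equality $\Trd(1)=N$ bounds $\nu$ from above. When $p$ is not too ramified, this bound meets the lower bound of Theorem \ref{trace}.

\begin{theorem}\label{mixed}
Suppose that $R_0$ has characteristic zero and $v(p)\le m(p-1)$. Then $N=p^d$, the element $\tau(1)$ lies in $\kk^\times$, and $\bar Z=C$. The divisor $\Pf$ is reduced, and
\[
\Ram=(p-1)\,\Pf .
\]
\end{theorem}

\begin{proof}
Since $\Trd(1)=p^e$, Theorem \ref{trace} gives
\[
me(p-1)\le\nu\le e\,v(p)\le me(p-1).
\]
So equality holds throughout. It follows that $e=d$ and that $T(1)$ is a unit of $R_0$. The map $\tau$ is $C$-linear, so $C=\tau(C)\subset\bar Z$. Hence $\bar Z=C$ and $\Lift=0$.

Choose $\mf q$, $\mf n$ and $x$ as in the previous proof. If $P_x\in\mf q^2S_{\mf q}$, then $P_x^{p-1}\in\mf q^pS_{\mf q}\subset\mf nS_{\mf q}$. By \eqref{cartier} this would give $\tau(1)\in\mf nC_{\mf n}$, which is false. So $\Pf$ is reduced.
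\end{proof}

To pass from codimension one to the whole smooth locus, we recall the argument of Brown and Goodearl \cite[Theorem 3.8]{BG}.

\begin{lemma}\label{smooth}
Let $A$ be a regular domain whose center is normal and finitely generated over a perfect field. Its Azumaya locus is obtained from the smooth locus of $Z(A)$ by removing the prime divisors at whose generic points $A$ is not Azumaya. So the two loci coincide if and only if $A$ is Azumaya in codimension one.
\end{lemma}

\begin{proof}
At an Azumaya point $\mf p$, the algebra $A_{\mf p}$ is free over $Z(A)_{\mf p}$. A finite projective resolution of $A_{\mf p}/\mf pA_{\mf p}$ then shows that $Z(A)_{\mf p}$ is a regular local ring. Over the smooth locus, the Cohen--Macaulay module $A$ is locally free. By \eqref{detmu}, the non-Azumaya locus is locally defined there by one equation. Finally, the smooth locus of a normal variety contains all points of codimension one.
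\end{proof}

Regularity is automatic when $S$ is a polynomial ring. In that case $R$ is a Cohen--Macaulay $Z$-module because $R/hR$ is one. It has finite global dimension because its graded maximal ideal is generated by a regular centralizing sequence, namely $h$ followed by lifts of the variables. Both properties pass to central localizations, and from $A[t^{\pm1}]$ to $A$.

\section{Applications to quantum algebras and enveloping algebras}

Let $\zeta$ be a primitive $p$-th root of unity, and let $\OO$ be the ring obtained by adjoining $\zeta$ to the Witt vectors of $\kk$. It is a complete discrete valuation ring with uniformizer $h=\zeta-1$, and $v(p)=p-1$.

By a \emph{filtered quantum algebra at $\zeta$} we mean an $\OO$-algebra $A$ with an exhaustive algebra filtration $\OO=A_0\subset A_1\subset\cdots$ such that:
\begin{itemize}
\item each $A_n/A_{n-1}$ is a free $\OO$-module of finite rank;
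\item $\bar A=A/hA$ is a commutative normal domain;
\item $\Gr\bar A$ is reduced and finitely generated.
\end{itemize}
We equip $\bar A$ with the bracket induced by $[a,b]/(\zeta-1)$. Every flat graded $q$-deformation of a polynomial ring over $\mathbb Z$, with generators of positive degree, gives an example when $q$ is specialized to $\zeta$.

\begin{theorem}\label{quantum}
Let $A$ be a filtered quantum algebra at $\zeta$ such that $A[1/p]$ satisfies a polynomial identity. Let $2d$ be the generic rank of the bracket of $\bar A$.
\begin{enumerate}
\item The algebra $A$ is finite over its center and has PI-degree $p^d$. For every $n$, reduction modulo $h$ maps $Z(A)\cap A_n$ onto the space of Poisson central elements of $\bar A_n$. The rank of the former is the dimension of the latter.
\item The Pfaffian divisor of $\bar A$ is reduced. Its image in $\spec Z(A)$ is the intersection of the special fiber with the closure of the union of the non-Azumaya prime divisors of $A[1/p]$.
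\item The algebra $A[1/p]$ is Azumaya in codimension one if and only if the degeneracy locus of $\bar A$ has codimension at least two.
\item Suppose that $A[1/p]$ is regular, as it is when $\Gr\bar A$ is a polynomial ring. Then its Azumaya and smooth loci coincide if and only if the degeneracy locus of $\bar A$ has codimension at least two.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R=\bigoplus A_nt^n$ be the Rees algebra. Then $S=R/hR$ is the Rees algebra of $\bar A$. It is a finitely generated domain, and it is normal because $S[t^{-1}]=\bar A[t^{\pm1}]$ is normal and $S/tS=\Gr\bar A$ is reduced. So $R$ is a PI graded quantization, and Theorem \ref{mixed} applies with $m=1$. The element $t$ is central, so the bracket of $S$ has generic rank $2d$. The rings $Z$ and $C$ are the Rees algebras of $Z(A)$ and of the Poisson center of $\bar A$. Thus (1) follows from Lemma \ref{finite} and Theorem \ref{mixed}.

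We check that nothing happens along $t=0$. Let $\mf q\subset S$ be a prime of height one containing $t$. As $S/tS$ is reduced, the element $t\in C$ is a uniformizer of $S_{\mf q}$. If $\mf q$ occurred in $\Pf$, then \eqref{cartier}, with $x$ chosen as in the proof of Theorem \ref{ramification}, would make $\tau(1)$ divisible by $t$ in $S_{\mf q}$. This is impossible, so $\mf q$ occurs neither in $\Pf$ nor in $\Ram$. By Theorem \ref{ramification}(1), no ramified prime of $Z$ contains $t$.

It follows that the Pfaffian divisor of $S$ vanishes if and only if that of $\bar A$ does. Likewise, $R[h^{-1}]$ is Azumaya in codimension one if and only if $R[h^{-1},t^{-1}]=A[1/p][t^{\pm1}]$ is. Now (2) and (3) follow from Theorems \ref{ramification} and \ref{mixed}, and (4) follows from Lemma \ref{smooth}.
\end{proof}

For a generically symplectic polynomial ring the answer is more explicit.

\begin{cor}\label{disc}
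In Theorem \ref{quantum}, suppose that $A$ is graded, that $\bar A=\kk[x_1,\dots,x_n]$ with $x_i$ homogeneous of positive degree, and that $n=2d$. Put $P=P_x$.
\begin{enumerate}
\item The center is a polynomial ring $\OO[z_1,\dots,z_n]$ with $\bar z_i=x_i^p$, and $A$ is free over it.
\item The discriminant of $A$ over $Z(A)$ with respect to $p^{-d}\Trd$ reduces to a nonzero scalar multiple of $P^{(p-1)p^n}$. The Azumaya locus of $A[1/p]$ is the set where this discriminant does not vanish.
\item A scalar multiple of $f\mapsto\lambda_x(P^{p-1}f)$ splits the inclusion $\bar A^p\subset\bar A$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $R=A$. We have $K^p\subset F$ and $[K:F]=p^n$, so $F=K^p$ and $\bar Z=C=\bar A^p$. Choose homogeneous lifts $z_i\in Z$ of the $x_i^p$, and homogeneous lifts in $A$ of the monomials $x^a$, $0\le a_i<p$. By Nakayama's lemma, the $z_i$ generate $Z$ and the lifted monomials span $A$ over $Z$. A nontrivial relation, divided by a suitable power of $h$, would give a nontrivial relation modulo $h$. This proves (1).

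The maps $p^{-d}\Trd$ and $T$ differ by a unit. The discriminant of $T$ reduces to the element $\Delta=\pm W$ from the proof of Theorem \ref{trace}. Together with \eqref{detmu} this proves (2). Part (3) follows from \eqref{cartier}, since $\tau(1)\in\kk^\times$.
\end{proof}

When the algebra belongs to a family in $q$, the criterion can be read from a complex Poisson variety.

\begin{cor}
Let $A_q$ be a graded $\mathbb Z[q^{\pm1}]$-algebra whose components are free of finite rank, and suppose that $A_q/(q-1)A_q=\mathbb Z[x_1,\dots,x_n]$ with $\deg x_i>0$. Let $\pi$ be the resulting Poisson structure on $\mathbb C^n$.

For all but finitely many primes $p$ the following holds. If the complex algebra $A_\zeta$ at a primitive $p$-th root of unity satisfies a polynomial identity, then its Azumaya and smooth loci coincide if and only if the rank of $\pi$ drops only in codimension at least two.

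If $A_\zeta$ satisfies a polynomial identity for infinitely many $p$, then the Pfaffian divisor of $\pi$ is reduced. If in addition $\pi$ is generically nondegenerate, then this divisor forms a log canonical pair with $\mathbb C^n$.
\end{cor}

\begin{proof}
For almost all $p$, reduction modulo $p$ preserves the generic rank of $\pi$ and the greatest common divisor of its Pfaffians. Polynomial identities, centers, and the Azumaya and smooth loci are compatible with extension of the ground field in characteristic zero. So we may pass from $\mathbb C$ to $\mathbb Q(\zeta)$ and then to $\OO[1/p]$, and apply Theorem \ref{quantum}. In the generically nondegenerate case, Corollary \ref{disc}(3) shows that the pair is $F$-pure modulo infinitely many primes. Such a pair is log canonical by Hara and Watanabe \cite{HW}.
\end{proof}

The simplest illustration is the quantum affine space $x_ix_j=\zeta^{a_{ij}}x_jx_i$. Here $\{x_i,x_j\}=a_{ij}x_ix_j$. The divisor $\Pf$ is the sum of those hyperplanes $x_i=0$ for which deleting the $i$-th row and column lowers the rank of $(a_{ij})$ modulo $p$. The two loci coincide exactly when there is no such $i$.

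We now return to the setting of \cite{T}.

\begin{theorem}\label{modular}
Let $A$ be a $\kk$-algebra with an exhaustive algebra filtration $\kk=A_0\subset A_1\subset\cdots$ such that $[A_i,A_j]\subset A_{i+j-m}$ for some $m\ge1$. Suppose that $\Gr A$ is a finitely generated normal domain whose bracket has generic rank $2d$, and that $A$ has PI-degree at most $p^d$. Then $A$ is finite over its center, and $\Ram+\Lift=(p-1)\Pf$ on $\spec\Gr A$. The following are equivalent:
\begin{enumerate}
\item the degeneracy locus of $\Gr A$ has codimension at least two;
\item $A$ is Azumaya in codimension one, and $\Gr Z(A)$ agrees with the Poisson center of $\Gr A$ in codimension one.
\end{enumerate}
In particular, suppose that $A$ is regular and that either $\Gr Z(A)$ is normal, or $2d=\dim\Gr A$ and $\Pf$ is reduced. Then the Azumaya and smooth loci of $A$ coincide if and only if $\Pf=0$.
\end{theorem}

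\begin{proof}
The Rees algebra $R=\bigoplus A_nh^n$ is a PI graded quantization with $S=\Gr A$, $\bar Z=\Gr Z(A)$ and $R[h^{-1}]=A[h^{\pm1}]$. By Theorem \ref{trace} its PI-degree is exactly $p^d$. Since $\Ram$ and $\Lift$ are effective, the equivalence follows from Theorem \ref{ramification}.

For the last assertion it suffices, by Lemma \ref{smooth}, to show that $\Lift=0$. If $\bar Z$ is normal, it equals $C$ by Theorem \ref{trace}. In the other case $C=S^p$. At each prime $\mf q$ of height one, the tuple $x$ used in the proof of Theorem \ref{ramification} then contains a uniformizer, and $P_x$ divides this uniformizer. So $\tau(S_{\mf q})=C_{\mf n}$ by \eqref{cartier}. As $\tau(S)\subset\bar Z$, the rings $\bar Z$ and $C$ agree in codimension one.
\end{proof}

The bound on the PI-degree holds whenever $\Gr A$ is finite of rank $p^{2d}$ over some graded subalgebra of $\Gr Z(A)$. So Theorem \ref{modular} contains \cite[Theorem 2.2]{T} for normal $\Gr A$, including the case of spherical symplectic reflection algebras.

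For an enveloping algebra, $\Pf$ is the divisor of the greatest common divisor $f_{\mf g}$ of the Pfaffians of size $\dim\mf g-\operatorname{ind}\mf g$ of the structure matrix $([x_i,x_j])$. In characteristic zero $f_{\mf g}$ is known as the fundamental semi-invariant (see \cite{OV}).

\begin{cor}
Let $\mf g$ be a finite-dimensional restricted Lie algebra over $\kk$ for which the first Kac--Weisfeiler conjecture holds. For $U\mf g$ we have
\[
\Ram+\Lift=(p-1)\dv f_{\mf g}.
\]
If $\Gr Z(U\mf g)=(\Sym\mf g)^{\mf g}$, then the Azumaya and smooth loci coincide if and only if $f_{\mf g}$ is constant. Without this assumption, if $f_{\mf g}$ is constant, then the two loci coincide and $\Gr Z(U\mf g)$ contains an ideal of $(\Sym\mf g)^{\mf g}$ whose zero set has codimension at least two.
\end{cor}

\begin{proof}
The conjecture says that the PI-degree is $p^d$, and $U\mf g$ is regular. So Theorem \ref{modular} and Lemma \ref{smooth} apply. The required ideal is $\tau(\Sym\mf g)$: when $\Pf=0$, formula \eqref{cartier} shows that $\tau$ is surjective at every prime of height one.
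\end{proof}

There is no lower bound on $p$ here. For example, the hypothesis holds whenever some linear form on $\mf g$ has a toral stabilizer \cite[Theorem 4.4]{PS}.

Both terms on the left of our formula occur in characteristic $p$. For the enveloping algebra of the Heisenberg Lie algebra with relations $[x_i,y_j]=\delta_{ij}z$, $1\le i,j\le n$, we have $\Pf=n\dv z$ and all Poisson central elements lift. So $\Ram=n(p-1)\dv z$, which accounts for the example at the end of \cite{T}.

On the other hand, let $A$ be generated by elements $x,y,z,w$ of degree one, with $[x,y]=z$, $[x,w]=1$, and all other pairs of generators commuting. Then $d=1$ and $\Pf=\dv z$. But $A$ is the tensor product of the Weyl algebra in $x,w$ with $\kk[z,y-zw]$, so it is Azumaya of degree $p$. Here $\Ram=0$ and $\Lift=(p-1)\dv z$, and the Poisson central element $w$ does not lift. Thus the condition on $\Gr Z(A)$ in Theorem \ref{modular}(2) cannot be omitted, although its analogue at a root of unity of prime order is always satisfied.

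\end{document}
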